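\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{S}}
\newcommand{\hW}{\widehat{\mathcal{S}}}
\newcommand{\be}{\mathbf{e}}

\title{Aperiodic sets of Wang cubes with fewer than 4 colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeandel and Rao found an aperiodic set of Wang tiles with 4 colors, which is the least possible in the plane. We show that fewer colors suffice in every higher dimension. We give a set of 14 Wang cubes with 3 colors that tiles $\Z^3$ but has no fully periodic tiling. We also give a set with the same property and only 2 colors in every dimension $d\geq 7$, which is optimal.
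\end{abstract}

A Wang cube is a unit cube with a color on each face. To tile $\Z^d$, one puts a translated copy of a cube at every point, in such a way that faces in contact have equal colors. We call a finite set of cubes \emph{aperiodic} if it has tilings, but none that is invariant under a subgroup of finite index. Wang conjectured that there is no such set in the plane~\cite{Wang}, and Berger refuted the conjecture~\cite{Berger}.

Let $c(d)$ be the least number of colors of an aperiodic set in dimension $d$. The 11 tiles of Jeandel and Rao~\cite{JR} use 4 colors, and 3 colors are not enough in the plane~\cite{CHLL}, so $c(2)=4$. Thickening these tiles gives $c(d)\leq 4$ for all $d\geq 2$. To our knowledge, no better bound was known in any dimension.

In this article, we improve this bound for every $d\geq3$, and we find the exact value for every $d\geq 7$:
\[
c(d)\leq 3\quad\text{for } d\geq 3,
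\qquad\qquad
c(d)=2\quad\text{for } d\geq 7 .
\]
We do not determine whether $c(d)$ is 2 or 3 when $3\leq d\leq 6$.

Both constructions spread each color of the Jeandel--Rao set over several faces. The difficulty is that no color is left over to keep neighboring cubes aligned. We therefore tolerate misalignments, and we arrange that they cannot corrupt the information. The proofs rely on the aperiodicity of the Jeandel--Rao sets, and everything else is checked by hand.

Section~\ref{sec:history} reviews earlier work and Section~\ref{sec:prelim} fixes the notation. The set with 3 colors is in Section~\ref{sec:three} and the set with 2 colors is in Section~\ref{sec:two}. These two sections can be read independently.

\section{Aperiodic sets with few colors}\label{sec:history}

\subsection{In the plane}

In 1996, Kari~\cite{Kari} obtained an aperiodic set of 14 tiles with 6 colors, and Culik~\cite{Culik} one of 13 tiles with 5 colors. In the other direction, Hu and Lin~\cite{HL} proved Wang's conjecture for 2 colors. Chen, Hu, Lai and Lin~\cite{CHLL} proved it for 3 colors with the help of a computer.

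Jeandel and Rao~\cite{JR} closed the gap with their set of 11 tiles and 4 colors, and proved that no set of 10 tiles is aperiodic. New planar families are still being found, for instance by Kari, Labb\'e and Mostert~\cite{KLM}, but neither number can be lowered in the plane.

\subsection{In higher dimension}

From dimension 3 on, there are two notions of aperiodicity. The strong one forbids every nonzero period. Culik and Kari~\cite{CK} address it with a set of 21 cubes, built on the 13 tiles of Culik. The weak one forbids only fully periodic tilings. It is the negation of Wang's conjecture, and it is the notion used here and in~\cite{GT}. Chen, Hu and Lin~\cite{CHL} studied this conjecture by computer for cubes with 2 colors in dimension~3.

Section~\ref{sec:two} uses two classical ideas. Simulating a tile by a group of tiles joined by wires is a standard technique, see~\cite{DRS}. Inserting fixed bits in a word so that its shifts can be recognized is the principle of comma-free codes~\cite{GGW}.

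\section{Preliminaries}\label{sec:prelim}

\subsection{Wang cubes}

Let $\be_1,\dots,\be_d$ be the standard basis of $\Z^d$. A \emph{Wang cube} $t$ of dimension $d$ has two colors in each direction $i$: the color $t_i^-$ of the face turned towards $-\be_i$, and the color $t_i^+$ of the opposite face. We write this pair as $t_i^-|t_i^+$. A \emph{tiling} by a finite set of cubes is a map $f$ from $\Z^d$ to that set such that $f(v)_i^+=f(v+\be_i)_i^-$ for all $v$ and $i$.

A set \emph{has $k$ colors} if at most $k$ colors occur in each direction. Faces of different directions never touch, so after renaming such a set uses at most $k$ colors altogether.

A vector $u$ is a \emph{period} of $f$ if $f(v+u)=f(v)$ for all $v$. The tiling is \emph{fully periodic} if its periods form a subgroup of finite index. A set is \emph{aperiodic} if it has a tiling and has no fully periodic tiling. For $d=2$, this is equivalent to having a tiling and having no tiling with a nonzero period~\cite[Lemma~1]{JR}.

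\begin{lemma}\label{lm:mono}
For all $d\geq2$, we have $2\leq c(d+1)\leq c(d)$.
\end{lemma}
\begin{proof}
With one color there is only one cube, and it tiles periodically. Given an aperiodic set in dimension $d$, add a direction with a single color. A tiling by the new set is an arbitrary sequence of tilings by the old one. If it is fully periodic, then so is each of its layers.
\end{proof}

We call the last coordinate the \emph{height}. A \emph{stack} is a line of cubes parallel to the last axis. The faces shared by two adjacent stacks form a \emph{wall}. We read a wall upwards, as a biinfinite word of colors.

\subsection{The Jeandel--Rao sets}

We write a planar tile as $(w,e,s,n)$, for west, east, south and north. Let
\[
\begin{aligned}
\M=\{&(0,3,2,1),\ (1,0,2,2),\ (1,3,2,3),\ (3,0,1,1),\\
     &(3,1,1,1),\ (3,1,2,2),\ (3,3,3,1)\},
\end{aligned}
\]
and let
\[
\begin{aligned}
\T &=\M\cup\{(0,0,1,0),\ (1,1,4,2),\ (2,2,1,4),\ (2,2,0,2)\},\\
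\T'&=\M\cup\{(0,0,1,0),\ (1,1,0,2),\ (2,2,1,0),\ (2,2,0,2)\}.
\end{aligned}
\]
Renaming the color 4 as 0 turns $\T$ into $\T'$, which has 4 colors.

\begin{theorem}[Jeandel and Rao {\cite[Theorem~3]{JR}}]\label{th:JR}
Each of $\T$ and $\T'$ tiles the plane, and no tiling by either set has a nonzero period.
\end{theorem}

\section{An aperiodic set of 14 Wang cubes with 3 colors}\label{sec:three}

The set $\C$ is given in Table~\ref{tab:cubes}. Its colors are $0,1,3$ on the west and east faces, $1,2,3$ on the south and north faces, and $\circ,\alpha,\beta$ on the bottom and top faces. It has nine \emph{lower} cubes and five \emph{upper} cubes.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c|c}
 & cube & $(w,e,s,n)$ & bottom & top\\
\hline
lower & one for each $t\in\M$ & $t$ & $\circ$ & $\alpha$\\
 & $A$ & $(0,0,1,1)$ & $\circ$ & $\beta$\\
 & $B$ & $(1,1,2,2)$ & $\circ$ & $\beta$\\
\hline
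upper & $I$ & $(3,3,3,3)$ & $\alpha$ & $\circ$\\
 & $A_0$ & $(3,3,3,2)$ & $\beta$ & $\circ$\\
 & $A_1$ & $(1,1,3,2)$ & $\beta$ & $\circ$\\
 & $B_0$ & $(3,3,1,3)$ & $\beta$ & $\circ$\\
 & $B_1$ & $(0,0,1,3)$ & $\beta$ & $\circ$\\
\end{tabular}
\caption{The set $\C$.}\label{tab:cubes}
\end{table}

\begin{theorem}\label{th:three}
The set $\C$ tiles $\Z^3$, and no tiling by $\C$ has two linearly independent periods. In particular, $\C$ is aperiodic.
\end{theorem}

Each tile of $\T'$ is represented by a \emph{brick}, made of a lower cube and an upper cube on top of it. The 11 bricks are listed in Table~\ref{tab:bricks}. A side of a brick is written as a word of two letters, with the color of the lower cube first.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cccc}
tile of $\T'$ & lower & upper & west & east & south & north\\
\hline
$t=(w,e,s,n)\in\M$ & $t$ & $I$ & $w3$ & $e3$ & $s3$ & $n3$\\
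$(0,0,1,0)$ & $A$ & $A_0$ & $03$ & $03$ & $13$ & $12$\\
$(2,2,1,0)$ & $A$ & $A_1$ & $01$ & $01$ & $13$ & $12$\\
$(1,1,0,2)$ & $B$ & $B_0$ & $13$ & $13$ & $21$ & $23$\\
$(2,2,0,2)$ & $B$ & $B_1$ & $10$ & $10$ & $21$ & $23$\\
\end{tabular}
\caption{The 11 bricks.}\label{tab:bricks}
\end{table}

The table shows that each color of a tile can be read from the \emph{unordered} pair on the corresponding side of its brick:
\begin{equation}\label{eq:decode}
\begin{array}{lll}
\text{west and east:} & \{k,3\}\mapsto k, & \{0,1\}\mapsto 2,\\
\text{south and north:} & \{k,3\}\mapsto k, & \{1,2\}\mapsto 0.
\end{array}
\end{equation}
This matters because the bricks of two adjacent stacks need not be at the same heights. In fact they cannot always be, since the planar color 0 is written $12$ on a north side and $21$ on a south side.

\subsection{From $\T$ to $\C$}

\begin{proposition}\label{pr:exists}
The set $\C$ tiles $\Z^3$.
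\end{proposition}
\begin{proof}
Take a tiling of the plane by $\T$. Put $X=(2,2,1,4)$ and $Y=(2,2,0,2)$. No other tile has the color 2 on its west or east side. So each row is either \emph{special}, that is, made of $X$ and $Y$ only, or \emph{ordinary}, that is, free of both. We use two observations.
\begin{itemize}
\item Two special rows are never adjacent, because the north colors $4,2$ of $X,Y$ differ from their south colors $1,0$.
\item An edge between two rows has color 4 exactly when the tile to its south is $X$, and color 0 exactly when the tile to its north is $Y$.
\end{itemize}

Choose $N:\Z\to\Z/2\Z$ such that $N(j+1)\neq N(j)$ exactly when row $j$ is special. Define
\[
\varepsilon(i,j)=
\begin{cases}
N(j)+1&\text{if the tile at $(i,j)$ is $Y$,}\\
N(j)&\text{otherwise.}
\end{cases}
\]
Rename the color 4 as 0. Fill the stack over $(i,j)$ with copies of the brick of the tile at $(i,j)$, putting the lower cubes at the heights of parity $\varepsilon(i,j)$. Top and bottom faces match, and it remains to check the walls.

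Along an ordinary row, $\varepsilon$ is constant and an edge of color $k$ is written $k3$ on both sides. Along a special row, the bricks of $X$ and $Y$ have sides $01$ and $10$, and their parities are opposite. So every stack of that row shows 0 at the heights of parity $N(j)$ and 1 at the other heights. Hence west and east faces match.

Now take the edge between $(i,j)$ and $(i,j+1)$. If its color is $k\in\{1,2,3\}$, it is written $k3$ on both sides. If its color was 0 or 4, it is written $12$ on one side and $21$ on the other. It is therefore enough to show that $\varepsilon$ changes across the edge exactly when the color was 0 or 4. There are three cases.
\begin{itemize}
\item Both rows are ordinary. Then $\varepsilon$ does not change, and the color is neither 0 nor 4.
\item Row $j+1$ is special. Then $N(j+1)=N(j)$, so $\varepsilon$ changes exactly when the tile at $(i,j+1)$ is $Y$. The color is then 0, and otherwise it is 1.
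\item Row $j$ is special. Then $N(j+1)=N(j)+1$, so $\varepsilon$ changes exactly when the tile at $(i,j)$ is $X$. The color is then 4, and otherwise it is 2.\qedhere
\end{itemize}
\end{proof}

\subsection{From $\C$ to $\T'$}

\begin{lemma}\label{lm:bricks}
In a tiling by $\C$, every stack is a concatenation of bricks of Table~\ref{tab:bricks}.
\end{lemma}
\begin{proof}
The top and bottom colors force lower and upper cubes to alternate in each stack. A lower cube of top color $\alpha$ lies under $I$, and this is a brick. With top color $\beta$ there are eight combinations. Four are bricks, and we exclude the other four.

Suppose that $A$ lies under $B_0$ or $B_1$. Both cubes have south color 1, so their two southern neighbors have north color 1. One of these neighbors is an upper cube. But the north color of an upper cube is 2 or 3.

Suppose that $B$ lies under $A_0$ or $A_1$. Both cubes have north color 2, so their two northern neighbors have south color 2. One of these neighbors is an upper cube. But the south color of an upper cube is 1 or 3.
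\end{proof}

We say that a wall is \emph{staggered} if the lower cubes on its two sides are at heights of opposite parities.

\begin{lemma}\label{lm:wall}
Let $(a_k)_{k\in\Z}$ be a staggered wall of a tiling by $\C$. Then $a_{k+2}=a_k$ for all sufficiently large $k$.
\end{lemma}
\begin{proof}
Every factor $a_ka_{k+1}$ is a side of a brick in one of the two stacks. The west and east sides of bricks are $03,13,33,01,10$. The south and north sides are $13,23,33,12,21$. In both lists, 3 can only be followed by 3, and no other color can be followed by itself. If the wall contains a 3, it is thus constant from that height on. If it does not, it alternates between the two remaining colors.
\end{proof}

\begin{proposition}\label{pr:project}
If $\C$ has a tiling with period $(p,q,0)$, then $\T'$ has a tiling with period $(p,q)$.
\end{proposition}
\begin{proof}
Let $f$ be such a tiling. By compactness, the tilings $v\mapsto f(v+2k\be_3)$ have an accumulation point $f'$ as $k\to+\infty$. It is a tiling with period $(p,q,0)$, and its staggered walls are at the same places as those of $f$. By Lemma~\ref{lm:wall}, each staggered wall of $f'$ has period 2 at all heights.

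By Lemma~\ref{lm:bricks}, the cube $f'(i,j,0)$ belongs to a brick. Let $g(i,j)\in\T'$ be the tile of this brick. The map $g$ has period $(p,q)$.

Consider two adjacent stacks and the two bricks chosen in them. If the wall is not staggered, these bricks occupy the same two heights, and their facing sides are equal. If it is staggered, it has period 2, so any two consecutive faces carry the same unordered pair of colors. In both cases the facing sides carry the same unordered pair. By~\eqref{eq:decode}, the two tiles match. Hence $g$ is a tiling by $\T'$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
A tiling exists by Proposition~\ref{pr:exists}. If a tiling had two linearly independent periods, some integer combination of them would be a nonzero period $(p,q,0)$. By Proposition~\ref{pr:project}, $\T'$ would have a tiling with a nonzero period, contrary to Theorem~\ref{th:JR}.
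\end{proof}

\section{Two colors suffice in dimension 7}\label{sec:two}

The second construction applies to any planar set with 4 colors.

\begin{theorem}\label{th:two}
Let $\W$ be a planar Wang set with 4 colors. There is a set $\hW$ of $|\W|+9$ Wang cubes of dimension 7, with 2 colors, such that:
\begin{itemize}
\item $\hW$ tiles $\Z^7$ if and only if $\W$ tiles $\Z^2$;
\item $\hW$ has a fully periodic tiling if and only if $\W$ has one.
\end{itemize}
\end{theorem}

Write each color of $\W$ as a pair of bits: $w=(w',w'')$, and likewise for $e$, $s$ and $n$. The set $\hW$ is given in Table~\ref{tab:seven}. Each cube has a \emph{phase} in $\Z/4\Z$, which can be read from its colors in direction 7. There is one cube of phase 0 for each tile of $\W$. There are four cubes of phase 1, one of phase 2, and four of phase 3.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cccc|ccc}
phase & parameters & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
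\hline
0 & $(w,e,s,n)\in\W$ & $w''|e'$ & $w'|e''$ & $s''|n'$ & $s'|n''$ & $0|1$ & $0|0$ & $0|0$\\
1 & $p,q\in\{0,1\}$ & $p|0$ & $1|p$ & $q|0$ & $1|q$ & $1|0$ & $0|1$ & $0|1$\\
2 & & $0|1$ & $0|1$ & $0|1$ & $0|1$ & $0|0$ & $1|0$ & $1|1$\\
3 & $p,q\in\{0,1\}$ & $1|p$ & $p|0$ & $1|q$ & $q|0$ & $0|0$ & $0|0$ & $1|0$\\
\end{tabular}
\caption{The set $\hW$. Column $i$ gives $t_i^-|t_i^+$.}\label{tab:seven}
\end{table}

The two bits of an east color travel along opposite sides of a square. The bit $e'$ moves by $\be_1$, crosses a cube of phase 1, and moves by $\be_2$. The bit $e''$ moves by $\be_2$, crosses a cube of phase 3, and moves by $\be_1$. They arrive at the same place. Directions 3 and 4 do the same for north colors. Directions 5, 6 and 7 form a clock, which puts the phases in cyclic order in each stack.

\subsection{From $\W$ to $\hW$}

\begin{proposition}\label{pr:lift}
If $\W$ tiles the plane, then $\hW$ tiles $\Z^7$. If $\W$ has a fully periodic tiling, then so does $\hW$.
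\end{proposition}
\begin{proof}
Let $g$ be a tiling by $\W$. At $v\in\Z^7$, put a cube of phase
\[
v_1-v_2+v_3-v_4+v_5+v_6+v_7 \pmod 4 .
\]
Its parameters come from the tile $g(v_2,v_4)=(w,e,s,n)$. We take this tile in phase 0, $(p,q)=(e',n')$ in phase 1, and $(p,q)=(w'',s'')$ in phase 3.

A step in direction 5, 6 or 7 adds 1 to the phase, and the table shows that the colors match.

A step in direction 1 adds 1 to the phase and keeps the tile. The colors $t_1^+$ in phases $0,1,2,3$ are $e',0,1,w''$. These are also the colors $t_1^-$ in phases $1,2,3,0$.

A step in direction 2 subtracts 1 from the phase and replaces the tile by its eastern neighbor. The colors $t_2^+$ in phases $0,3,2,1$ are $e'',0,1,e'$. The colors $t_2^-$ in phases $3,2,1,0$ are $w'',0,1,w'$, where $w$ is the west color of the neighbor. They match because $g$ is a tiling.

Directions 3 and 4 are checked in the same way. If $g$ is fully periodic, so is the tiling we have built.
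\end{proof}

\subsection{The clock}

We now fix an arbitrary tiling $f$ by $\hW$, and write $\pi(v)$ for the phase of $f(v)$.

\begin{lemma}\label{lm:clock}
For all $v$, we have $\pi(v+\be_7)=\pi(v)+1$.
\end{lemma}
\begin{proof}
Directions 5 and 6 give
\[
\pi(v)=0\iff\pi(v+\be_5)=1,\qquad \pi(v)=2\iff\pi(v-\be_6)=1 .
\]
So in any stack, the set of heights of phase 0 is the set of heights of phase 1 in some other stack. The same is true for phase 2.

Read the phases of a stack upwards. By direction 7, each of 0 and 3 is followed by 0 or 1, and each of 1 and 2 is followed by 2 or 3. The factor $11$ thus occurs in no stack, and hence neither do $00$ and $22$. Every stack is therefore a concatenation of blocks $(0)1(2)3$, where the letters in parentheses may be missing.

It follows that, in every stack, any four consecutive letters include a 1. By the first paragraph, they also include a 0 and a 2. A missing 0 would produce a factor $1(2)31(2)3$, which has at least four letters and no 0. A missing 2 would produce a factor $3(0)13(0)1$, which has at least four letters and no 2. So no letter is missing.
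\end{proof}

Let $i\in\{1,2,3,4\}$, and consider a wall between two stacks that are adjacent in direction $i$. By Lemma~\ref{lm:clock}, the difference $\delta=\pi(v+\be_i)-\pi(v)$ is constant along the wall. We call the wall \emph{regular} if $\delta=1$ for odd $i$, or $\delta=-1$ for even $i$.

\begin{lemma}\label{lm:shift}
We have $\delta=\pm1$, and a wall that is not regular has period 2.
\end{lemma}
\begin{proof}
Let $i$ be odd. If $\delta=0$, two cubes of phase 2 meet, with colors 1 and 0. If $\delta=2$, a cube of phase 1 in the first stack meets a cube of phase 3 in the second, with colors 0 and 1. Both cases are impossible.

If $\delta=-1$, the phases $0,1,2,3$ of the first stack face the phases $3,0,1,2$ of the second. The colors on these four faces are forced. They are $t_i^-=1$ of phase 3, then $t_i^+=0$ of phase 1, then $t_i^+=1$ of phase 2, and finally $t_i^-=0$ of phase 2. So the wall has period 2.

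For even $i$, the argument is the same with the phases 1 and 3 exchanged, which changes the sign of $\delta$.
\end{proof}

\subsection{From $\hW$ to $\W$}

For $x\in\Z^6$, the stack over $x$ has exactly one cube of phase 0 at a height in $\{0,1,2,3\}$. Let $h(x)$ be this height, and let $\tau(x)\in\W$ be the tile of this cube.

\begin{lemma}\label{lm:match}
The east color of $\tau(x)$ is the west color of $\tau(x+\be_1+\be_2)$. The north color of $\tau(x)$ is the south color of $\tau(x+\be_3+\be_4)$.
\end{lemma}
\begin{proof}
Put $y=x+\be_1$ and $z=x+\be_1+\be_2$. Let $e$ be the east color of $\tau(x)$ and $w$ the west color of $\tau(z)$. The first wall, between the stacks over $x$ and $y$, has color $e'$ at height $h(x)$. The second wall, between the stacks over $y$ and $z$, has color $w'$ at height $h(z)$. Each cube of phase 1 over $y$ shows its parameter $p$ on both walls.

If both walls are regular, then $h(x)=h(z)$, and the cube over $y$ at this height has phase 1. So $e'=w'$.

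Otherwise one of the walls has period 2, by Lemma~\ref{lm:shift}. All the cubes of phase 1 over $y$ then have the same parameter $p$. If the first wall is regular, one of these cubes is at height $h(x)$. If it is not, one of them is at height $h(x)+2$, and the wall has period 2. In both cases $e'=p$. The same reasoning on the second wall gives $w'=p$.

To get $e''=w''$, repeat the argument with $y=x+\be_2$ and the cubes of phase 3. For north and south colors, use directions 3 and 4 and the parameter $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Proposition~\ref{pr:lift} gives one implication in each statement. Conversely, let $f$ be a tiling by $\hW$. By Lemma~\ref{lm:match},
\[
g(i,j)=\tau\bigl(i(\be_1+\be_2)+j(\be_3+\be_4)\bigr)
\]
is a tiling by $\W$. If $f$ is fully periodic, there is an $m\geq1$ such that $m\be_1,\dots,m\be_4$ are periods of $f$. They preserve heights, so they are periods of $\tau$. Then $(m,0)$ and $(0,m)$ are periods of $g$.
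\end{proof}

\begin{corollary}
There is an aperiodic set of 20 Wang cubes with 2 colors in dimension 7. We have $c(d)=2$ for $d\geq7$, and $c(d)\in\{2,3\}$ for $3\leq d\leq 6$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:two} to $\T'$, which is aperiodic by Theorem~\ref{th:JR}. The values of $c(d)$ then follow from Theorem~\ref{th:three} and Lemma~\ref{lm:mono}.
\end{proof}

\section{Conclusion}

The plane is the only dimension $d\geq2$ in which an aperiodic Wang set needs 4 colors. Three colors are enough in dimension 3, and two are enough from dimension 7 on.

Four values of $c(d)$ are not settled here. The construction of Section~\ref{sec:two} spends four directions on the planar colors and three on the clock, and we were not able to save any of them. Since $c$ is nonincreasing, what remains is to find a single integer, which lies between 3 and 7.

\begin{question}
What is the least dimension in which there is an aperiodic set of Wang cubes with 2 colors?
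\end{question}

Our sets are not aperiodic in the strong sense. The tiling of Proposition~\ref{pr:exists} has period $2\be_3$, and that of Proposition~\ref{pr:lift} has period $4\be_7$. We also do not claim that 14 and 20 are the least possible numbers of cubes.

\begin{question}
Is there a set of Wang cubes with 3 colors that tiles $\Z^3$, but has no tiling with a nonzero period?
\end{question}

\end{document}
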